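# THE CRITICAL DIMENSION FOR LONG RANGE DEPENDENCE IN AN INFINITE VARIANCE BRANCHING SYSTEM

Claude

*Autonomous unpublished manuscript*

We determine the order of the strong mixing and absolute regularity coefficients of a $(d,\alpha,\beta)$-branching particle system observed in a bounded window, for $0<\beta<1$ and all dimensions $d>\alpha/\beta$. At time lag $T$ both coefficients have order $\min(1,T^{-\theta})$, where $\theta=d\beta/\alpha-(3+\beta)/2$. Hence the system is strongly mixing if and only if $d>\alpha(3+\beta)/(2\beta)$. This critical dimension is strictly larger than $\alpha(1+\beta)/\beta$, where long range dependence disappears from the occupation time limit. Between the two values clans are transient and the limit has independent increments, yet the remote past and the future remain dependent. The proofs use a martingale inequality for total variation and a multiscale truncation of the occupation time.

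**1. Introduction.** This paper concerns the memory of a critical branching population in $\mathbb R^d$. The initial particles form a Poisson random measure with Lebesgue intensity $\lambda$. Each particle follows a standard symmetric $\alpha$-stable process, $0<\alpha\le2$. After an exponential time of parameter $V$ it is replaced, at its position, by $K$ offspring, which behave independently in the same way. We assume that $EK=1$ and that, for some $0<\beta<1$,

$$ck^{-1-\beta}\le P(K\ge k)\le Ck^{-1-\beta},\qquad k\ge1. \tag{1.1}$$

The usual law, with generating function $s+(1-s)^{1+\beta}/(1+\beta)$, satisfies (1.1). Throughout, $d>\alpha/\beta$, which is the condition for persistence [7].

For the usual law, Bojdecki, Gorostiza and Talarczyk found two types of occupation time fluctuations. If $d<\alpha(1+\beta)/\beta$, the fluctuations up to time $T$ have size $T^H$, where

$$H=\frac{2+\beta-d\beta/\alpha}{1+\beta}<1, \tag{1.2}$$

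and the limit is a stable process with long range dependence [2]. If $d\ge\alpha(1+\beta)/\beta$, their size is $T^{1/(1+\beta)}$, with a logarithmic correction at equality, and the limit has independent increments [3]. These authors asked for an explanation in terms of the particles. They conjectured that long range dependence is caused by *clan recurrence*, that is, by visits to a ball at arbitrarily large times by relatives of one particle (see [15]).

Those theorems describe one linear statistic after rescaling. They do not say in which dimensions the system itself has long memory. A classical criterion that involves no choice of statistic is Rosenblatt's strong mixing condition [14]. We show that the strong mixing coefficient of the population in a bounded window, and also its absolute regularity coefficient, have exact order

$$\min(1,T^{-\theta}),\qquad \theta=\frac{d\beta}{\alpha}-\frac{3+\beta}{2}=(1+\beta)\Big(\frac12-H\Big) \tag{1.3}$$

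(Theorems 2.2 and 2.3). Long memory therefore persists in the range

$$\frac{\alpha(1+\beta)}{\beta}<d\le\frac{\alpha(3+\beta)}{2\beta}, \tag{1.4}$$

where clans are transient, and it ends above that range.

Here is a heuristic explanation. A birth of $k$ particles at distance $T^{1/\alpha}$ from the window adds about $kT^{1-d/\alpha}$ visits, spread over a period of length $T$. The largest birth in that space–time region adds about $T^H$ visits. In the ordinary occupation time it competes with large births near the window, which contribute $T^{1/(1+\beta)}$. So it is masked when $H<1/(1+\beta)$, and this gives the threshold of [2, 3]. But nearby births produce short bursts of visits, which an observer can discard. The remaining noise has size about $T^{1/2}$, so the true threshold is $H=1/2$. Above the critical dimension, $T^{-\theta}$ is the probability of a distant birth large enough to be detected.

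The upper bound cannot be obtained by discarding the families that visit both the past and the future, since near the critical dimension there are many of them. We show instead that one extra particle at distance $\rho$ changes the law of everything observed by only $O(\rho^{\alpha/2-d})$ in total variation, although the probability that its family is observed has order $\rho^{\alpha-d}$. For the lower bound we construct an observer who discards bursts on all time scales. At the critical dimension this observer succeeds because $\sum1/(j\log j)$ diverges.

Exact mixing criteria are classical for Gaussian processes [8]; see [4] for a survey. Upper bounds are known for linear processes [12], max-infinitely divisible fields [6], associated point processes [13] and subcritical Hawkes processes [5]. We know of no earlier sharp result for a critical spatial branching system. The tools that we borrow are the backward tree of Kallenberg [9], in the continuous time form of [7], the Mecke formula, Harris inequality and covariance identity for Poisson processes [10], and Newman's comparison of associated variables with independent ones [11].

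We write $N_t$ for the empirical measure at time $t$, $W$ for the stable process, $p_t$ for its density and $\mathcal T_t$ for its semigroup, and we put $D=d/\alpha$. The *family* of a particle consists of that particle and its descendants. The letters $c,C$ denote positive constants that may change from line to line.

The results are stated in Section 2. The upper bound is proved in Section 3 and the lower bound in Section 4.

**2. Results.** Fix a bounded Borel set $B$ with $\lambda(B)>0$. Let $\mathcal F_s^t$ be the $\sigma$-field generated by the counts $N_r(A)$, $s\le r\le t$, where $A$ runs over the Borel subsets of $B$.

DEFINITION 2.1. The *strong mixing coefficient* [14] and the *absolute regularity coefficient* [16] are

$$\mathsf a(T)=\sup_{s}\ \sup_{A\in\mathcal F_0^s,\ A'\in\mathcal F_{s+T}^\infty}|P(A\cap A')-P(A)P(A')|,$$

$$\mathsf b(T)=\sup_s\ \sup\ \frac12\sum_{k,l}|P(A_k\cap A_l')-P(A_k)P(A_l')|,$$

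where the last supremum is over finite partitions $(A_k)$ in $\mathcal F_0^s$ and $(A'_l)$ in $\mathcal F_{s+T}^\infty$. The system is *strongly mixing* if $\mathsf a(T)\to0$, and *absolutely regular* if $\mathsf b(T)\to0$.

Both coefficients are nonincreasing, and $2\mathsf a\le\mathsf b\le1$. The first main result is the upper bound.

THEOREM 2.2. *If $d>\alpha(3+\beta)/(2\beta)$, then $\mathsf b(T)\le CT^{-\theta}$ for $T\ge1$.*

The second main result shows that both the condition and the rate are sharp.

THEOREM 2.3. *For every $d>\alpha/\beta$, we have $\mathsf a(T)\ge c\min(1,T^{-\theta})$ for $T\ge1$.*

COROLLARY 2.4. *For the Poisson initial state, and also in equilibrium,*

$$\mathsf a(T)\asymp\mathsf b(T)\asymp\min(1,T^{-\theta}).$$

*Strong mixing, absolute regularity and the inequality $d>\alpha(3+\beta)/(2\beta)$ are equivalent.*

Here the equilibrium system is the limit of $(N_{s+t})_t$ as $s\to\infty$. Finite vectors of counts converge in law because their Laplace transforms are monotone in $s$, by (3.3) below, and their means are constant. Being integer valued, they converge in total variation. This transfers Theorem 2.2 to equilibrium, since events depending on finitely many counts generate the $\sigma$-fields. It also transfers Theorem 2.3, whose proof uses a fixed finite set of counts around time $s$ and is uniform in large $s$.

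REMARK 2.5. (a) Clans are transient when $d>\alpha(1+\beta)/\beta$. Indeed, in equilibrium a clan consists of a transient ancestral line and of side families, each of which dies out [7, 9]. By (3.10) below, only finitely many side families ever visit $B$. Thus clan recurrence is not necessary for long memory. For example, if $\alpha=2$ and $\beta=1/3$, the system persists for $d\ge7$ and has transient clans for $d\ge9$, but it is strongly mixing only for $d\ge11$.

(b) The dependence exponent of the limit process in [2] has two regimes when $\alpha<2$. The exponent $\theta$ of the system is given by one formula for all $\alpha$.

(c) The proof of Theorem 2.2 uses the offspring law only through (3.2). So it also covers every law of finite variance, with $\beta=1$ and $d>2\alpha$. For binary branching and $\alpha<d<2\alpha$, strong mixing fails because the limit in [1] has correlated increments. We do not settle the finite variance borderline $d=2\alpha$.

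**3. Proof of Theorem 2.2.** We begin with facts that hold for all $d>\alpha/\beta$ and are used in both proofs. The stable density satisfies

$$p_t(x)\le Ct(t^{1/\alpha}+|x|)^{-d-\alpha}\le C(t^{1/\alpha}+|x|)^{-d}. \tag{3.1}$$

Let $K^*$ have the law $P(K^*=k)=kP(K=k)$. By (1.1),

$$E[(K^*w)\wedge M]\le Cw^\beta M^{1-\beta},\qquad w\ge0,\ M>0. \tag{3.2}$$

Put $\psi(u)=E(1-u)^K-1+u$. Then $\psi'(u)=1-E(1-u)^{K^*-1}\le Cu^\beta$, and $\psi(u)\le Cu^{1+\beta}$. For $f\ge0$, we have $Ee^{-\langle N_r,f\rangle}=\exp\{-\int v_r\}$, where $v_0=1-e^{-f}$ and

$$v_r=\mathcal T_rv_0-V\int_0^r\mathcal T_{r-r'}\psi(v_{r'})\,dr'. \tag{3.3}$$

We use the *spine formula* [7, 9] in the following form. The expectation of a sum over the members of a family alive at time $t$ equals an expectation for a family with one distinguished member. The ancestral line of that member, called the spine, moves as $W$. At the times of a Poisson process of rate $V$, the spine starts $K^*-1$ independent ordinary families, called side families. After time $t$ the distinguished member evolves as an ordinary particle.

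LEMMA 3.1. *There is $\varepsilon_0>0$ with the following property. Suppose that $n\ge1$, $f\ge0$, $\int f\le1$ and $\mathcal T_rf\le C_0(n+r)^{-D}$ for all $r\ge0$. Then*

$$\sup_{m\ge0}P\Big(\langle N_m,f\rangle\le\int f-a\Big)\le C(C_0)\exp\{-an^{\varepsilon_0}\},\qquad a>0.$$

PROOF. Apply (3.3) to $zf$, $z>0$. Since $v_r\le z\mathcal T_rf$,

$$\log Ee^{-z(\langle N_m,f\rangle-\int f)}\le z^2\int f^2+Cz^{1+\beta}\int_0^\infty\!\!\int(\mathcal T_rf)^{1+\beta}\,dx\,dr\le C\big(z^2n^{-D}+z^{1+\beta}n^{1-D\beta}\big).$$

As $D\beta>1$, this is bounded for $z=n^{\varepsilon_0}$ with $\varepsilon_0$ small. Markov's inequality completes the proof. □

Put

$$\rho_t(x)=1+(t\vee0)^{1/\alpha}+|x|,\qquad \varphi_t=\rho_t^{\alpha/2-d}.$$

Splitting the integral according to whether $\rho_t(z)\ge\rho_t(x)/2$, we get from (3.1) that

$$\mathcal T_r\rho_t^{-b}(x)\le C\rho_t(x)^{-b},\qquad 0\le r\le1,\ 0\le b\le d+\alpha. \tag{3.4}$$

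For a fixed ball $U$ and a family started at $x$,

$$P(\text{it visits }U\text{ during }[0,1])\le C\rho_0(x)^{-d-\alpha},\qquad P(\text{it visits }U\text{ after time }t)\le C\rho_t(x)^{\alpha-d}. \tag{3.5}$$

Indeed, a particle in $U$ stays in a larger ball for a unit of time with probability at least $c$, and the mean occupation time of that ball is estimated by (3.1). The same bounds hold for $W$.

For the rest of this section assume $\theta>0$. Then $d>2\alpha$ and $(d-\alpha)\beta>\alpha$. By enlarging the window we may assume that $B=\{|x|<r_B\}$.

Given an integer $t$, the *record* of a population is the collection of its restrictions to $B$ at times $r\ge t$. We only use times in a countable set invariant under integer shifts. This suffices for Theorem 2.2 and makes all total variation distances measurable. No constant depends on that set.

Let $R$ be the record produced by an initial configuration $\mu$, and let $R_y$ be the independent record produced by a particle at $y$. The *influence* of that particle is

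$$\iota_t(\mu,y)=\sup_{0\le F\le1}|EF(R+R_y)-EF(R)|.$$

For $t<0$ we put $\iota_t=\iota_0$. Adding an independent record contracts total variation. Hence $\iota_t(\mu,y)$ decreases when particles are added to $\mu$, and the influence of several particles is at most the sum of their influences.

PROPOSITION 3.2. *For all integers $t$ and all $y\in\mathbb R^d$,*

$$\sup_{m\ge0}\|\iota_t(N_m,y)\|_2\le C\varphi_t(y).$$

PROOF. By (3.5), the bound

$$\sup_m\|\iota_t(N_m,y)\|_2\le C\rho_t(y)^{-b}\qquad\text{for all }t,y \tag{3.6}$$

holds with $b=d-\alpha$. Put $\varepsilon=\min\{(d-\alpha)\beta-\alpha,\ \alpha/2\}$. We show that if (3.6) holds for some $b\in[d-\alpha,d-\alpha/2]$, then it holds with $\min\{b+\varepsilon,d-\alpha/2\}$. Finitely many iterations then prove the proposition.

Fix $m$, $t\ge0$ and $y$. We may assume that $\rho=\rho_t(y)$ is large. Take time $m$ as the origin of time, and put $\mu=N_m$.

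*Step 1. Decomposition of a family.* Say that a particle is *seen* at time $r\ge t$ if it lies in $B$, or if $r$ is an integer and it lies in $2B$. A family is *visible* if one of its members is seen at some time. An invisible family has zero record. By (3.5), the probability that a family started from $x$ at time $r$ is visible satisfies

$$u(r,x)\le C\rho_{t-r}(x)^{\alpha-d}. \tag{3.7}$$

Consider a visible family started at time $0$ and not seen at that time. Let $\tau$ be the largest integer $n$ such that no member is seen during $[0,n]$ and exactly one member alive at time $n$ has a visible family. Let $Z$ be the position of that member at time $\tau$. By the spine formula, for a family started at $x$,

$$P(\text{visible},\ \tau=n,\ Z\in dz,\ R_x\in\cdot\,)=k_n(x,z)\,dz\;Q_{n,z}(\cdot), \tag{3.8}$$

where

$$k_n(x,z)\,dz=E_x\Big[\exp\Big\{-V\int_0^n\psi'(u(r,W_r))\,dr\Big\};\ W\text{ is not seen in }[0,n],\ W_n\in dz\Big].$$

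For $n=0$ this measure is $\delta_x$. The measure $Q_{n,z}$ is the law of the record of a family started from $z$ at time $n$, restricted to the following event: either a member is seen during $(n,n+1]$, or at least two members alive at time $n+1$ have visible families. We set $Q_{n,z}=0$ if $n\ge t$ and $z\in2B$. The essential point is that $Q_{n,z}$ does not depend on $x$.

Clearly $k_n(x,z)\le p_n(x-z)$. We claim that

$$\int k_n(x,z)\,dx\ge c_1>0\qquad\text{if }n\ge1\text{ and }Q_{n,z}\ne0. \tag{3.9}$$

Reverse time, so that the spine starts at $z$. By (3.7), the mean of the integral in the exponential is at most

$$C\sup_z\int|x-z|^{\alpha-d}\rho_0(x)^{-(d-\alpha)\beta}\,dx<\infty, \tag{3.10}$$

where we used only $(d-\alpha)\beta>\alpha$. By Markov's inequality, it remains to bound from below the probability that the spine is not seen. If $n<t$, there is no constraint. Otherwise $z\notin2B$. With probability at least $c$, the displacement of the spine in the direction $z/|z|$ stays above $-r_B$ for one unit of time and ends above a prescribed large constant. From there the spine avoids $2B$ forever with probability at least $1/2$, by (3.5). This proves (3.9).

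For a finite measure $Q$ on records, write

$$\iota(Q)=\sup_{0\le F\le1}\Big|\int E[F(R+R')-F(R)\mid\mu]\,Q(dR')\Big|.$$

This quantity is subadditive and is at most the total mass of $Q$. Moreover, $\iota_t(\mu,y)=\iota(Q)$ for $Q=\sum_n\int k_n(y,z)Q_{n,z}\,dz$.

*Step 2. A bound for one term.* We show that

$$\|\iota(Q_{n,z})\|_2\le C\rho_{t-n}(z)^{-b-\alpha-\varepsilon}. \tag{3.11}$$

Note that $d<b+\alpha+\varepsilon\le d+\alpha$. A member can be seen during $(n,n+1]$ only if $t\le n+1$. By (3.5), this event contributes at most the right-hand side of (3.11).

On the remaining event, condition on the evolution during $[n,n+1]$ and on the set of members at time $n+1$ whose families are visible. Their records are then independent, each conditioned on visibility. The conditioned record of a member at $z'$ has influence at most

$$E[\iota_{t-n-1}(N_{m+n+1},z')\mid\mu]\,/\,u(n+1,z').$$

When we average over the set of visible members, the denominator cancels. There remains, as a factor, the probability that some other member has a visible family. By (3.6), Minkowski's inequality, the spine formula and (3.7), the contribution to (3.11) is at most

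$$CE_z\Big[\rho_{t-n}(W_1)^{-b}\int_0^1\rho_{t-n}(W_r)^{-\alpha-\varepsilon}\,dr\Big].$$

Two applications of (3.4) give (3.11).

*Step 3. Small values of $\tau$.* Choose $c_0$ so small that $n^{1/\alpha}+|z-y|\le c_0\rho$ implies $\rho_{t-n}(z)\ge c\rho$. By (3.11), the pairs $(n,z)$ satisfying this inequality contribute at most

$$C\rho^\alpha\rho^{-b-\alpha-\varepsilon}=C\rho^{-b-\varepsilon}$$

to $\|\iota(Q)\|_2$. For all other pairs, (3.1) gives

$$k_n(y,z)\le C\rho^{-d}. \tag{3.12}$$

The right-hand side of (3.11) has bounded integral in $z$. So those of the other pairs that have $n\le\rho^{\alpha/2}$ contribute at most $C\rho^{\alpha/2-d}$.

*Step 4. Large values of $\tau$.* It remains to treat pairs satisfying (3.12), $n>\rho^{\alpha/2}$ and $Q_{n,z}\neq0$. We hide these families among the families of $\mu$.

Let $\mu'$ be the part of $\mu$ in $\{|x|\ge\rho^{\alpha/(2d-2\alpha)}\}$. Its particles are not seen at time $0$, and they satisfy $u(0,x)\le C\rho^{-\alpha/2}\le1/2$. Put

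$$I_n(z)=\sum_{x\in\mu'}k_n(x,z).$$

Since $d>2\alpha$, the excluded ball has volume $o(\rho^{d/2})$, while $k_n\le Cn^{-D}\le C\rho^{-d/2}$. Hence $EI_n(z)\ge c_1/2$ by (3.9). Call $(n,z)$ *good* if $I_n(z)\ge c_1/4$. By Lemma 3.1, a given pair fails to be good with probability at most $C\rho^{-\alpha}$. Such pairs therefore contribute at most

$$C\rho^{-\alpha/2}u(0,y)\le C\rho^{\alpha/2-d}.$$

Now condition on $\mu$, and let $Q^g$ be the part of $Q$ coming from good pairs. For $x\in\mu'$, put

$$G_x=k_{\tau}(y,Z)/I_{\tau}(Z)$$

if the family of $x$ is visible and its pair $(\tau,Z)$ is good. Put $G_x=0$ otherwise. By (3.8) and (3.12),

$$Q^g=\sum_{x\in\mu'}E[G_x;R_x\in\cdot\,],\qquad \sum_xEG_x\le u(0,y),\qquad G_x\le C\rho^{-d}.$$

In the term of $\int E[F(R+R')-F(R)]\,Q^g(dR')$ indexed by $x$, replace $R$ by $R-R_x$. The total error is at most

$$2\sum_xu(0,x)EG_x\le C\rho^{\alpha/2-d}.$$

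After this replacement the expression equals $E[F(R)\sum_xU_x]$, where

$$U_x=G_x-\frac{EG_x}{1-u(0,x)}\,\mathbb 1\{\text{the family of }x\text{ is invisible}\}.$$

The $U_x$ are independent and centered, and $EU_x^2\le3EG_x^2$. By the Schwarz inequality, the expression is at most

$$C\big(\rho^{-d}u(0,y)\big)^{1/2}\le C\rho^{\alpha/2-d}$$

in absolute value. Altogether $\|\iota(Q)\|_2\le C(\rho^{-b-\varepsilon}+\rho^{\alpha/2-d})$, as required. □

We can now prove Theorem 2.2. By monotonicity we may take $s$ and $T$ to be positive integers. Fix partitions $(A_k)$ and $(A'_l)$ as in Definition 2.1. We reveal $N_0$ first. Then, for $n=0,\dots,s-1$, we list the particles $x_1,x_2,\dots$ alive at time $n$ and reveal, one at a time, the evolutions $\omega_1,\omega_2,\dots$ of their families during $[n,n+1]$. Let $\Delta_{n,i}A$ be the increment of the conditional probability of $A$ when $\omega_i$ is revealed. Orthogonality of martingale increments gives

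$$\sum_{k,l}|\mathrm{Cov}(\mathbb 1_{A_k},\mathbb 1_{A'_l})|\le\Sigma_0+\sum_{n<s}E\sum_i\Big(\sum_k|\Delta_{n,i}A_k|\Big)\Big(\sum_l|\Delta_{n,i}A'_l|\Big), \tag{3.13}$$

where $\Sigma_0=\sum_{k,l}|\mathrm{Cov}(P(A_k|N_0),P(A'_l|N_0))|$.

For bounded functions $F,G$ of a Poisson process, the covariance identity of [10], Chapter 20, states that

$$\mathrm{Cov}(F,G)=E\int_0^1\!\!\int E[\nabla_yF\mid N^{(r)}]\,E[\nabla_yG\mid N^{(r)}]\,dy\,dr.$$

Here $\nabla_y$ is the change caused by adding a point at $y$, and $N^{(r)}$ is an independent $r$-thinning of the process. By Proposition 3.2, it follows that

$$\Sigma_0\le C\int\varphi_0\varphi_{s+T}.$$

Fix $n$, and put $t=s+T-n-1$. Let $\mathcal H_i$ be the information available just before $\omega_i$ is revealed. Let $N^{(i)}$ be the population at time $n+1$ without the family of $x_i$, and define

$$h_i^-(z)=E[\iota_0(N^{(i)},z)\mid\mathcal H_i],\qquad h_i^+(z)=E[\iota_t(N^{(i)},z)\mid\mathcal H_i].$$

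Write $\omega(h)$ for the sum of $h$ over the final positions in an evolution $\omega$. Write $\chi(\omega)$ for the indicator that $\omega$ visits $B$.

Compare the system in which $\omega_i=\omega$ with the system in which $x_i$ is deleted just after time $n$. Given $\mathcal H_i$, the laws of the observed past differ in total variation by at most

$$g^-_i(\omega)=1\wedge\big(\chi(\omega)+\omega(h_i^-)\big).$$

The laws of the observed future differ by at most $g_i^+(\omega)=\omega(h_i^+)$. Hence the two factors in (3.13) are bounded by $2\big(g_i^\mp(\omega_i)+E[g_i^\mp(\omega_i)\mid\mathcal H_i]\big)$, respectively.

The configuration $N^{(i)}$ contains the descendants of all initial particles other than the ancestor of $x_i$. So Jensen's inequality, monotonicity of the influence, the Mecke formula and Proposition 3.2 give, for every $f\ge0$,

$$E\sum_if(x_i)h_i^-(z)^2\le C\varphi_0(z)^2\int f,\qquad E\sum_if(x_i)h_i^+(z)^2\le C\varphi_t(z)^2\int f.$$

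Disintegrate the measure $E\sum_i$ with respect to $x_i=y$, whose marginal is $\lambda$. Given $y$, the evolution $\omega_i$ is independent of $h_i^\pm$. By the Minkowski and Schwarz inequalities, the $n$th term of (3.13) is at most

$$C\int\big(E_y[g^-g^+]+E_yg^-\,E_yg^+\big)\,dy, \tag{3.14}$$

where $g^-=1\wedge(\chi+\omega(\varphi_0))$ and $g^+=\omega(\varphi_t)$.

By (3.4) and (3.5), $E_yg^-\le C\varphi_0(y)$ and $E_yg^+\le C\varphi_t(y)$. The spine formula and (3.2) give

$$E_y[g^-g^+]\le CE_y\Big[\varphi_t(W_1)\Big(\mathbb 1\{W\text{ visits }B\text{ in }[0,1]\}+\varphi_0(W_1)+\int_0^1\varphi_0(W_r)^\beta\,dr\Big)\Big].$$

Integrate in $y$, using the invariance of $\lambda$, (3.4) and (3.5). We find that (3.14) is at most

$$C\int\varphi_0^\beta\varphi_t\le Ct^{-1-\theta}.$$

The last bound holds because $\beta(d-\alpha/2)<d$ and $(1+\beta)(d-\alpha/2)=d+\alpha(1+\theta)$. The term $\Sigma_0$ obeys the same bound with $t=s+T$. Summing over $t\ge T$ proves Theorem 2.2. □

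**4. Proof of Theorem 2.3.** We use only the counts $X_n=N_n(B)$ at integer times in a finite range. For a vector $\nu$ and a set $J$ of integers, write $\nu(J)=\sum_{n\in J}\nu_n$.

The vector $X$ is compound Poisson. Its Lévy measure $\Lambda$ is the law of the vector $\nu$ of counts of one family, integrated over the starting point and restricted to $\nu\ne0$. By the Harris inequality, increasing functions of $X$ are positively correlated.

Define

$$\Gamma(\ell)=\int_1^\infty(\ell\wedge t)^{1+\beta}t^{-D\beta}\,dt,\qquad \gamma(\ell)=\int_1^\infty(\ell\wedge t)^{\beta}t^{-D\beta}\,dt,$$

and put $\bar H=\max(H,1/2)$. Since $1+\beta-D\beta=(1+\beta)H-1<\beta H$, there is $h_0<\bar H$ such that

$$\gamma(\ell)\le C\ell^{\beta h_0},\qquad \Gamma(\ell)\le C\ell^{(1+\beta)\max(H,1/4)}. \tag{4.1}$$

LEMMA 4.1. *Let $M\ge1$.*

(a) *If $J'$ and $J''$ are disjoint intervals of $\ell$ integers and $J'$ precedes $J''$, then*

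$$\int(\nu(J')\wedge M)\,\nu(J'')\,\Lambda(d\nu)\le CM^{1-\beta}\Gamma(\ell).$$

(b) *If $J$ is an interval of $\ell\le L$ integers and a family starts at least $L$ time units before $J$, then*

$$E[\nu(J)(\nu(J)\wedge M)]\le C\ell L^{-D}M^{1-\beta}\gamma(\ell).$$

PROOF. We use $\mathcal T_t\mathbb 1_B\le C(1+t)^{-D}$. Let $w_J(r,x)$ be the mean of $\nu(J)$ for a family started from $x$ at time $r$.

(a) Apply the spine formula at $n\in J''$ and reverse the spine, which then starts at a point $x\in B$. Its own visits to $B$ contribute in total at most

$$C\sum_{t\ge1}(\ell\wedge t)t^{-D}\le C\Gamma(\ell).$$

By (3.2) and Jensen's inequality, the side families born at time $n-t$ contribute at rate at most

$$CM^{1-\beta}\big(\mathcal T_tw_{J'}(n-t,\cdot)(x)\big)^\beta\le CM^{1-\beta}\big((\ell\wedge t)t^{-D}\big)^\beta.$$

They contribute nothing unless $t\ge n-\max J'$. For given $t$, this holds for at most $\ell\wedge t$ values of $n$. Summation gives (a).

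(b) Apply the spine formula at $n\in J$. The spine and the family of its endpoint contribute at most $CL^{-D}$.

Next consider side families born at a time $n-t$ that is at least $L/2$ after the start. The position of the spine then has density at most $CL^{-D}$, and

$$\mathcal T_tw_J(n-t,\cdot)\le C(\ell\wedge(1+t))(1+t)^{-D}.$$

As in (a), these families contribute at most $CL^{-D}M^{1-\beta}\gamma(\ell)$. For earlier side families $w_J\le C\ell L^{-D}$. They contribute at most $CL^{-D}M^{1-\beta}L(\ell L^{-D})^\beta$, which obeys the same bound. Sum over $n\in J$. □

We now define the truncated occupation time. Let $I$ be an interval of $L=2^j$ integers. Repeated halving produces its *dyadic intervals*, and those of length $2^i$ are said to have *level* $i$. For a large constant $A$ and a small constant $\varepsilon>0$, define thresholds

$$M_i=\begin{cases}A\,2^{i\bar H+\varepsilon\min(i,j-i)},&H\ne1/2,\\ \sigma2^{i/2},\quad \sigma=(Aj\log j)^{1/(1+\beta)},&H=1/2,\end{cases}\qquad 0\le i\le j.$$

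We always take $j$ large in terms of $A$, so that $M_i\ge A2^{i\bar H}$. In both cases

$$\sum_i2^{i-j}M_j/M_i\le C.$$

Until the last paragraphs of the proof, constants do not depend on $A$ or $j$ unless indicated. No constant depends on the position of $I$.

For $J=\{n\}$ put $Y_J=X_n$. For a dyadic interval $J$ with halves $J',J''$, put $Y_J=S_{J'}+S_{J''}$. At every level $i$, put

$$S_J=\min(Y_J,\ EY_J+M_i).$$

Regarding the expectations as fixed numbers, we view $Y_J$ and $S_J$ as functions of the vector $X$. They are increasing, and adding a vector $\nu\ge0$ increases them by at most $\nu(J)$.

LEMMA 4.2. *Fix $0<\eta\le1/2$. Let $\pi_i$ be the maximum of $P(Y_J-EY_J>\eta M_i)$ over intervals of level $i$. If $A$, and then $j$, are large enough, then*

$$\sum_{i=0}^j\pi_i\le\frac1{24},\qquad \mathrm{Var}\,Y_I\le\frac{(\eta M_j)^2}{24}. \tag{4.2}$$

*If $H=1/2$, we also have $\pi_j\le C(A,\eta)/(j\log j)$.*

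PROOF. *Step 1. Variances.* Suppose that

$$E(Y_J-S_J)\le M_i \tag{4.3}$$

for all $J$ of level $i$. This holds at level $0$ when $A\ge\lambda(B)$.

Let $J'$ precede $J''$, both of level $i$. The function $X(J'')-S_{J''}$ is increasing. So the Harris inequality and the Mecke formula give

$$\mathrm{Cov}(S_{J'},S_{J''})\le\mathrm{Cov}(S_{J'},X(J''))=\int E[S_{J'}(X+\nu)-S_{J'}(X)]\,\nu(J'')\,\Lambda(d\nu).$$

By (4.3), the expectation inside the integral is at most $\nu(J')\wedge2M_i$. Lemma 4.1(a) yields

$$\mathrm{Cov}(S_{J'},S_{J''})\le CM_i^{1-\beta}\Gamma(2^i). \tag{4.4}$$

Truncation does not increase variance, and $\mathrm{Var}\,S_J\le CM_0$ at level $0$. Let $v_i$ be the largest variance of $Y_J$ at level $i\ge1$. As long as (4.3) holds below level $i$,

$$v_i\le C2^i\Big(M_0+\sum_{k<i}2^{-k}M_k^{1-\beta}\Gamma(2^k)\Big).$$

Insert (4.1). If $H<1/2$ and $\varepsilon$ is small, the terms of the sum decrease geometrically. If $H>1/2$ and $\varepsilon<2H-1$, they increase geometrically. If $H=1/2$, each is at most $C\sigma^{1-\beta}$, and $M_0\le j\sigma^{1-\beta}$. Thus

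$$\frac{v_i}{M_i^2}\le\begin{cases}CA^{-1}2^{-\varepsilon\min(i,j-i)},&H\ne1/2,\\ C(A\log j)^{-1},&H=1/2.\end{cases} \tag{4.5}$$

Since $E(Y_J-S_J)\le v_i/M_i$, (4.3) holds at level $i$ when $A$ is large. By induction, (4.3)–(4.5) hold at all levels.

This proves the variance bound in (4.2). For $H\ne1/2$, Markov's inequality at level $0$ and Chebyshev's inequality at the other levels complete the proof. From now on assume $H=1/2$.

*Step 2. Exponential moments.* Put $\delta=\sigma^{-1-\beta}=(Aj\log j)^{-1}$. The right-hand side of (4.4) is at most $C\delta M_i^2$.

For bounded variables $U,U'$ and independent copies $\tilde U,\tilde U'$, Hoeffding's identity reads

$$Ef(U+U')-Ef(\tilde U+\tilde U')=\iint f''(x+y)\,\mathrm{Cov}(\mathbb 1_{U>x},\mathbb 1_{U'>y})\,dx\,dy. \tag{4.6}$$

If $U,U'$ are increasing functions of $X$, the covariance in the integrand is nonnegative, and its integral is $\mathrm{Cov}(U,U')$.

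For $z>0$, let $\phi_k$ be the largest value of $\log Ee^{z(S_J-ES_J)}$ at level $k$. By (4.3), $S_J-ES_J\le2M_k$. Also,

$$Ee^{z(S_J-ES_J)}\le Ee^{z(Y_J-EY_J)},$$

by the Harris and Jensen inequalities, because $S_J$ and $Y_J-S_J$ are both increasing. Taking $f(x)=e^{zx}$ in (4.6), we obtain

$$\phi_{k+1}\le2\phi_k+C\delta(zM_k)^2e^{4zM_k},\qquad \phi_0\le C\sigma^{-1}(zM_0)^2e^{2zM_0}.$$

Fix $n\le j$, and take $z=b/M_n$ with $b=(\log j)/10$. Iterate the recursion, using $e^{xt}\le1+te^x$ for $x\ge0$ and $0\le t\le1$. Since $\sigma\ge j^{1/2}$,

$$\phi_n\le Cb^2\big(\sigma^{-1}e^{2b}+\delta(j+e^{4b})\big)\le C+CA^{-1}\log j. \tag{4.7}$$

*Step 3. Tails.* Fix an integer $m$ with $\eta2^{m/2}\ge60$. Let $J$ have level $i\ge m$. Let $U_1,\dots,U_{2^m}$ be the centered variables $S_{J'}-ES_{J'}$ for its subintervals of level $n=i-m$.

Removing the intermediate truncations can only increase $Y_J$. By (4.5), it increases the mean by at most $C(m)M_i/\log j$. Hence, for large $j$,

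$$Y_J-EY_J\le\sum_lU_l+\eta M_i/4.$$

Choose a function $f$ between the indicators of $(3\eta M_i/4,\infty)$ and $(\eta M_i/2,\infty)$, with $|f''|\le C(\eta M_i)^{-2}$. Replace the $U_l$ one at a time by independent copies $\tilde U_l$. By (4.4) and (4.6), this changes $Ef(\sum U_l)$ by at most $C(m,\eta)\delta$.

If $A$ is large in terms of $m$, then (4.7) gives

$$P\Big(\sum_l\tilde U_l>\eta M_i/2\Big)\le\exp\{2^m\phi_n-3\log j\}\le C(m)j^{-2}.$$

Thus $\pi_i\le C(m,\eta)(\delta+j^{-2})$ for $i\ge m$. For $i<m$, Markov's inequality gives $\pi_i\le C(m,\eta)/\sigma$. Therefore $\sum_i\pi_i\to0$ as $j\to\infty$, and $\pi_j$ has the stated bound. □

Define the increasing event

$$E_I=\{Y_I-EY_I>\eta M_j\},$$

which we also regard as a set of vectors. We next show that a suitable addition of visits is likely to cause this event.

Call a vector $e\ge0$ supported on $I$ *admissible* if $e(J)\le M_i/2$ for every level $i$ and every $J$ of that level. Call $\nu$ *effective on $I$* if $\nu\ge e$ for some admissible $e$ with $e(I)\ge4\eta M_j$.

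LEMMA 4.3. *Assume (4.2). If the deterministic vector $\nu$ is effective on $I$, then $P(X+\nu\in E_I)\ge7/8$.*

PROOF. Let $e$ be as in the definition. Call $n\in I$ free if $Y_J(X)\le EY_J+M_i/2$ for every dyadic interval $J\ni n$, where $i$ is its level. Let $e'$ be the restriction of $e$ to the free points.

If $e'(J)>0$, then $Y_J(X)+e'(J)\le EY_J+M_i$. So none of the added mass is truncated, and induction on the level gives

$$Y_I(X+\nu)\ge Y_I(X+e')=Y_I(X)+e'(I).$$

By (4.2), each point fails to be free with probability at most $1/24$. Hence $e'(I)\ge e(I)/2\ge2\eta M_j$ with probability at least $1-2/24$. Also, $Y_I(X)>EY_I-\eta M_j$ with probability at least $1-1/24$. The lemma follows. □

For a large integer $s$, put

$$I_j^-=(s-L,s],\qquad I_j^+=(s+L,s+2L],\qquad \mathcal C_j=[s-3L,s-2L]\times\{|y|\le L^{1/\alpha}\},$$

where $L=2^j$ and the first two are intervals of integers. The space–time boxes $\mathcal C_j$ are disjoint.

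LEMMA 4.4. *There is $\eta\in(0,1/2]$ with the following property. For large $A$, and then large $j$, there is an integer $k_j\le CM_jL^{D-1}$ such that the sum of the count vectors of $k_j$ independent families, started at any point of $\mathcal C_j$, is effective on $I_j^-$ with probability at least $\eta$. The same holds for $I_j^+$.*

PROOF. Let $I=I_j^\pm$. Denote the count vectors by $\nu^1,\dots,\nu^k$, and their sum by $\nu$. By scaling and positivity of the stable density,

$$c_2L^{-D}\le E\nu^1_n\le CL^{-D},\qquad n\in I.$$

Take $k=\lceil aM_jL^{D-1}\rceil$, where $a>0$ is small. Put $e_n=\nu_n$ if $\nu(J)\le M_i/2$ for all dyadic intervals $J\ni n$, and put $e_n=0$ otherwise. Then $e$ is admissible.

If $\nu(J)>M_i/2$, then for each $l$ either $\nu^l(J)$ or $\nu(J)-\nu^l(J)$ exceeds $M_i/4$. Lemma 4.1(b), independence and Markov's inequality give

$$E[\nu(J);\ \nu(J)>M_i/2]\le Ck2^iL^{-D}\big(M_i^{-\beta}\gamma(2^i)+a2^{i-j}M_j/M_i\big).$$

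Sum over all dyadic intervals and use (4.1). We obtain

$$E[\nu(I)-e(I)]\le CkL^{1-D}(A^{-\beta}+a).$$

Fix $a$ small. For all large $A$, the right-hand side is at most $E\nu(I)/2$, so $Ee(I)\ge c_2aM_j/2$. Put $\eta=c_2a/16$. Since $e(I)\le M_j/2$, we conclude that $P(e(I)\ge4\eta M_j)\ge8\eta$. □

We now complete the proof. Fix $\eta$ as in Lemma 4.4, and fix $A$ so that Lemmas 4.2 and 4.4 apply. Constants may now depend on these choices. Let $M_j$ denote the top threshold in the construction for intervals of length $2^j$, and put

$$q_j=\Big(\frac{2^{jH}}{M_j}\Big)^{1+\beta}\asymp\begin{cases}2^{-j\theta},&H<1/2,\\ (j\log j)^{-1},&H=1/2,\\ 1,&H>1/2.\end{cases}$$

By monotonicity we may assume that $T$ is large. Choose a finite set $\mathcal J$ of levels, all with $2^j\ge T$, as follows. If $H\ne1/2$, it consists of the smallest such level. If $H=1/2$, choose it so that the sum over $\mathcal J$ of the bounds $C(A,\eta)/(j\log j)$ in Lemma 4.2 lies between $1/16$ and $1/8$. This is possible because the series diverges.

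Take any integer $s\ge3\cdot2^{\max\mathcal J}$, and put $E^\pm=\bigcup_{j\in\mathcal J}E_{I_j^\pm}$. In all cases,

$$E^-\in\mathcal F_0^s,\qquad E^+\in\mathcal F_{s+T}^\infty,\qquad P(E^\pm)\le\frac18,\qquad \sum_{j\in\mathcal J}q_j\ge c\min(1,T^{-\theta}). \tag{4.8}$$

Let $\mathcal B$ be the set of vectors that are effective on both $I_j^-$ and $I_j^+$ for some $j\in\mathcal J$. We claim that

$$\Lambda(\mathcal B)\ge c\min(1,T^{-\theta}). \tag{4.9}$$

Let $\zeta$ be the first time at which, for some $j\in\mathcal J$, a particle in $\mathcal C_j$ has at least $2k_j$ offspring. Write $O_j=\{|y|\le2^{j/\alpha}\}$. The compensation formula gives

$$P(\zeta<\infty)=V\sum_{j\in\mathcal J}P(K\ge2k_j)\int_{s-3\cdot2^j}^{s-2\cdot2^j}E[N_r(O_j);\ \zeta\ge r]\,dr.$$

By Lemma 3.1, $N_r(O_j)\ge\lambda(O_j)/2$ with probability at least $3/4$. So either $P(\zeta<\infty)>1/2$, or the expectation in the last display is at least $\lambda(O_j)/8$. In the second case, (1.1) gives

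$$P(\zeta<\infty)\ge c\sum_{j\in\mathcal J}2^{j(1+D)}k_j^{-1-\beta}\ge c\sum_{j\in\mathcal J}q_j.$$

At time $\zeta$, select two disjoint groups of $k_j$ offspring, one for $I_j^-$ and one for $I_j^+$. By the strong Markov property and Lemma 4.4, both are effective with conditional probability at least $\eta^2$. In that case the family of their initial ancestor has its count vector in $\mathcal B$. The probability that some initial particle has this property is at most $\Lambda(\mathcal B)$. Together with (4.8), this proves (4.9).

Finally, let $\Lambda'$ be the multiple of $\Lambda|_{\mathcal B}$ with total mass $\min(1,\Lambda(\mathcal B))/8$. Write $X=X'+X''$, where the summands are independent and compound Poisson, with Lévy measures $\Lambda'$ and $\Lambda-\Lambda'$. Put

$$q=P(X'\ne0)\le1/8,\qquad f^\pm(x)=P(x+X''\in E^\pm).$$

Then $f^\pm(0)\le1/8$. On $\{X'\ne0\}$, the vector $X'$ dominates an element of $\mathcal B$, so Lemma 4.3 gives $f^\pm(X')\ge7/8-q\ge3/4$. Applying the Harris inequality conditionally on $X'$, we get

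$$P(E^-\cap E^+)-P(E^-)P(E^+)\ge\mathrm{Cov}\big(f^-(X'),f^+(X')\big)\ge\Big(\frac58\Big)^2q-q^2\ge\frac q4.$$

By (4.9), $q\ge c\min(1,T^{-\theta})$. In view of (4.8), this proves Theorem 2.3. □
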